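\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\BC{\mathbb C}
\def\BP{\mathbb P}
\def\cO{\mathcal O}
\def\cI{\mathcal I}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cM{\mathcal M}
\def\ot{\otimes}
\def\op{\oplus}
\def\ww{\wedge}
\def\ra{\rightarrow}
\def\a{\alpha}
\def\b{\beta}
\def\s{\sigma}
\def\ur{\underline{\mathbf R}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

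\title[A converse to Strassen's theorem]{A converse to Strassen's theorem on secant varieties of Segre varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Strassen's equations, a tensor whose slices are the $n\times n$ matrices $\Id,X,Y$ has border rank at least $n+\rho/2$, where $\rho=\rank[X,Y]$. We prove that its border rank is at most $n+2\sqrt{n\rho}$, and that for every $\rho\geq2$ a general such tensor has border rank at least $n+\frac15\sqrt{n\rho}$. When $\rho=2$ and $X,Y$ have no common left or right eigenvector, we determine the border rank exactly, by explicit determinantal equations. The lower bounds come from flags of subsheaves of a vector bundle on the projective plane.
\end{abstract}

\maketitle

\section{Introduction}

Let $A,B,C$ be complex vector spaces, and let
$$\s_r=\s_r(\BP A\times\BP B\times\BP C)\subset\BP(A\ot B\ot C)$$
be the Zariski closure of the set of sums of $r$ decomposable tensors. The {\it border rank} $\ur(T)$ of a tensor $T$ is the least $r$ for which $[T]\in\s_r$.

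The first equations for these varieties that are not minors of flattenings were found by Strassen \cite{Strassen}. Suppose that $\dim A=3$, that $\dim B=\dim C=n$, and that some slice of $T$ is invertible. In suitable bases the slices are $\Id,X,Y$, and we write $T=T(X,Y)$. Strassen proved that
\begin{equation}\label{strassen}
\ur(T(X,Y))\geq n+\tfrac12\rank[X,Y].
\end{equation}

It is natural to ask how much these equations say about border rank. The answer is known at the two extremes. For general $X,Y$ the bound \eqref{strassen} is attained after rounding up \cite{Strassen}. For $[X,Y]=0$ it is attained as well. As Landsberg and Manivel observed \cite{LM}, this follows from the theorem of Motzkin and Taussky that commuting pairs are limits of simultaneously diagonalizable pairs \cite{MT}, and it is the key to their equations for $\s_3$.

We treat the whole range in between. Our main result, theorem \ref{mainthm}, implies the following.

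\smallskip

{\it Let $2\leq\rho\leq n$. If $\rank[X,Y]\leq\rho$, then $\ur(T(X,Y))\leq n+2\sqrt{n\rho}$. For a general pair with $\rank[X,Y]\leq\rho$, one has $\ur(T(X,Y))\geq n+\frac15\sqrt{n\rho}$.}

\smallskip

Thus Strassen's theorem has a converse, and the converse necessarily loses a square root. If $\rho=\varepsilon n$, the border rank of the general tensor exceeds $n$ by a quantity of order $\sqrt\varepsilon\,n$. Both \eqref{strassen} and a count of parameters give only a quantity of order $\varepsilon n$.

When $\rho=2$, that is, for tensors satisfying Strassen's equations for $\s_{n+1}$, we find the missing equations (theorem \ref{ranktwo}).

\smallskip

{\it Suppose that $[X,Y]$ has rank two, with image spanned by $u,u'$, and that $X,Y$ have no common left or right eigenvector. Then $\ur(T(X,Y))\leq n+k$ if and only if the vectors $X^iY^ju$, $X^iY^ju'$, $i+j\leq k$, are linearly dependent.}

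\smallskip

The proofs use the vector bundle on $\BP^2$ attached to $T$ by a monad. This construction is due to Barth \cite{Barth} in rank two and to Hulek \cite{Hulek} in general, and we use it in the form given by Donaldson \cite{Donaldson}. Its relation to Strassen's equations was pointed out by Ottaviani \cite{Ottaviani}, whose paper is the closest to ours. The case $k=1$ of the second statement corresponds to the Hulsbergen bundles of \cite{Barth}.

What we add is that the {\it degrees of the subsheaves} of this bundle control the border rank. An approximate decomposition with $n+k$ terms produces a complete flag of subsheaves of degrees at least $-k$ (theorem \ref{flagthm}). In the other direction, a suitable subsheaf of degree $-k$ produces a decomposition with $n+k$ terms (proposition \ref{upperprop}). Like border substitution \cite{LMi} and border apolarity \cite{BB}, the lower bound passes to a limit in a projective parameter space. In contrast with the method of Landsberg and Ottaviani \cite{LO}, the bundle depends on the tensor.

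The recent progress on border rank concerns tensors with many slices. See \cite{DM} for equations beyond the cactus barrier, \cite{Lovitz} for explicit tensors of border rank at least $3n-o(n)$, and \cite{BT} for an account of the lower bound announced for matrix multiplication. Our results are confined to three slices, and they fall short of defining equations for all the varieties $\s_r(\BP^2\times\BP^{n-1}\times\BP^{n-1})$. For $\rho\geq3$ we determine the largest value of $\ur-n$ only up to a constant factor. We do not address the question on commuting triples raised in \cite{LM}.

\subsection{Overview}
In \S\ref{monadsect} we recall the bundle of a pair of matrices and compute its cohomology. In \S\ref{subsheafsect} we bound border rank from below and from above by means of subsheaves. In \S\ref{conversesect} we state theorem \ref{mainthm} and prove its upper bound. In \S\ref{ranktwosect} we find the equations in the case of commutators of rank two. Finally, in \S\ref{sharpsect} we show that a general bundle has no subsheaves of degree close to zero, which completes the proof of theorem \ref{mainthm}.

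\section{Strassen's equations and monads}\label{monadsect}

The material of this section is standard; see \cite{Barth,Donaldson} and \cite[Chapter 2]{Nakajima}.

\subsection{Notation}
Let $A=\BC^3$, with coordinates $x,y,z$ and basis $e_x,e_y,e_z$. Let $\BP^2=\BP A$, let $\ell$ be the line $z=0$, and let $S_d$ be the space of forms of degree $d$, with $S_d=0$ for $d<0$. We identify $\Lambda^2A$ with $S_1$ by $a\ww a'\mapsto\det(a,a',\cdot)$. Put
$$P(m)=\tfrac12(m+1)(m+2).$$
Let $H=\BC^n$. We regard $T(X,Y)\in A\ot H^*\ot H$ as the linear map
$$\tau:S_1\ra\End(H),\qquad x\mapsto X,\quad y\mapsto Y,\quad z\mapsto\Id.$$

By a {\it bundle of type $(n,\rho)$} we mean a vector bundle $E$ on $\BP^2$ of rank $\rho$, trivial on $\ell$, with $c_2(E)=n$. Such a bundle is trivial on a general line, so all subsheaves of $E$ and of $E^*$ have degree at most zero. By Serre duality and Riemann--Roch,
\begin{equation}\label{vanishing}
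\begin{gathered}
H^0(E(m))=0\ \text{ for } m\leq-1,\qquad H^2(E(m))=0\ \text{ for } m\geq-2,\\
\chi(E(m))=\rho P(m)-n.
\end{gathered}
\end{equation}
In particular the multiplication map
$$S_1\ot H^1(E(-2))\ra H^1(E(-1))$$
is a tensor of format $3\times n\times n$. We denote it by $T_E$.

\subsection{The bundle of a pair}
A {\it datum of type $(n,\rho)$} consists of $X,Y\in\End(H)$ and maps $I:W\ra H$, $J:H\ra W$, where $W=\BC^\rho$, such that
$$[X,Y]+IJ=0.$$
A pair $X,Y$ extends to such a datum if and only if $\rank[X,Y]\leq\rho$. Put $V=H\op H\op W$. For $a=(x,y,z)\in A$ define $\a(a):H\ra V$ and $\b(a):V\ra H$ by
$$\a(a)=\begin{pmatrix}zX-x\\ zY-y\\ zJ\end{pmatrix},\qquad
\b(a)=\begin{pmatrix}y-zY& zX-x& zI\end{pmatrix}.$$
Checking on basis vectors, one finds
\begin{equation}\label{factor}
\b(a)\a(a')=\tau(a\ww a')\qquad\text{for all }a,a'\in A.
\end{equation}
Hence we have a complex
\begin{equation}\label{monad}
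H\ot\cO(-1)\xrightarrow{\ \a\ }V\ot\cO\xrightarrow{\ \b\ }H\ot\cO(1).
\end{equation}

The datum is {\it nondegenerate} if $\a(a)$ is injective and $\b(a)$ is surjective for all $a\neq0$. This means that $X,Y$ have no common eigenvector in $\ker J$, and that $X^t,Y^t$ have none in $\ker I^t$. In that case $E=\ker\b/\im\a$ is a bundle of type $(n,\rho)$, with $E|_\ell=W\ot\cO_\ell$. Conversely, every bundle of type $(n,\rho)$ arises from a nondegenerate datum \cite{Donaldson}, \cite[Theorem 2.1]{Nakajima}.

\begin{definition}
A pair $X,Y$ is {\it nondegenerate} if neither $X,Y$ nor $X^t,Y^t$ have a common eigenvector. Let $\rho=\rank[X,Y]$, and extend the pair to a datum of type $(n,\rho)$. Then $I$ is injective and $J$ is surjective, and the datum is nondegenerate and unique up to $GL(W)$. We call its bundle {\it the bundle of the pair}.
\end{definition}

\begin{example}\label{basic}
Let $n\geq2$, let $X=\operatorname{diag}(1,\dots,n)$, and let all entries of $Y$ equal $1$. The pair is nondegenerate, and $[X,Y]_{ij}=i-j$, so the commutator has rank two. Padding $I$ and $J$ with zeros gives nondegenerate data of type $(n,\rho)$ for all $\rho\geq2$.
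\end{example}

\subsection{Cohomology}
For a datum and an integer $m\geq0$, let
$$U_m=\operatorname{span}\{X^iY^jIw\ :\ i+j\leq m,\ w\in W\}\subseteq H.$$

\begin{lemma}\label{cohomology}
Let $E$ be the bundle of a nondegenerate datum.
\begin{enumerate}
\item The tensor $T_E$ is isomorphic to $T(X,Y)$.
\item For $m\geq0$ we have $H^1(E(m))\simeq H/U_m$ and $h^0(E(m))=\rho P(m)-\dim U_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Place \eqref{monad} in degrees $-1,0,1$, so that its hypercohomology is the cohomology of $E$.

(1) We get $H^1(E(-2))=H\ot H^2(\cO(-3))\simeq H$ from the first term, and $H^1(E(-1))=H\ot H^0(\cO)=H$ from the last. Let $K^\bullet$ be the truncated Koszul complex
$$\cO(-1)\ra A\ot\cO\ra\Lambda^2A\ot\cO(1),$$
in the same degrees. Its only cohomology sheaf is $\cO(2)$, in degree $1$. By \eqref{factor}, each $h\in H$ defines a map of complexes from $K^\bullet$ to \eqref{monad}:
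$$1\mapsto h,\qquad a'\mapsto\a(a')h,\qquad\omega\mapsto\tau(\omega)h.$$
The generator $1$ of $\mathbb H^1(K^\bullet(-2))=H^0(\cO)$ maps to $h$, as one sees on the first terms. Its product with $\omega\in S_1$ is represented by the section $\omega$ of the last term of $K^\bullet(-1)$, and so maps to $\tau(\omega)h$.

(2) The space $H^1(E(m))$ is the cokernel of $\b:V\ot S_m\ra H\ot S_{m+1}$. Set $z=1$. The image of $\b$ is spanned by the elements
$$Xh\ot f-h\ot xf,\qquad Yh\ot f-h\ot yf,\qquad Iw\ot f,$$
where $\deg f\leq m$. Modulo these, $h\ot x^iy^j\equiv X^iY^jh\ot1$, so $H/U_m$ surjects onto the cokernel. The map $h\ot x^iy^j\mapsto X^iY^jh$ is inverse to this surjection, because it sends the three kinds of elements into $U_m$. For the first kind, note that
$$X^i[Y^j,X]h=\sum_{l<j}X^iY^l[Y,X]Y^{j-1-l}h$$
and $[Y,X]=IJ$. The formula for $h^0$ now follows from \eqref{vanishing}.
\end{proof}

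\section{Subsheaves and border rank}\label{subsheafsect}

\subsection{A lower bound}

\begin{theorem}\label{flagthm}
Let $X,Y$ be a nondegenerate pair with bundle $E$ of rank $\rho$, and suppose that $\ur(T(X,Y))\leq n+k$. Then there are subsheaves
$$E_1\subset E_2\subset\cdots\subset E_{\rho-1}\subset E$$
with $\rank E_s=s$ and $\deg E_s\geq-k$ for all $s$.
\end{theorem}

We first make two remarks on degrees. Let $F=\BC(x,y)$ be the function field of $\BP^2$, and let $\eta=(x,y,1)\in A\ot F$ be the generic point. For a complex vector space $U$ and an $F$-subspace $G\subseteq U_F$, let $\deg G$ be the degree of the saturated subsheaf $\cG\subseteq U\ot\cO$ with generic fiber $G$.

\begin{itemize}
\item[(a)] If $G$ has a nonzero Pl\"ucker vector whose entries are polynomials in $x,y$ of degree at most $r$, then $\deg G\geq-r$. Indeed, $\cG$ is a subbundle outside finitely many points, so $-\deg G$ is the degree of the Pl\"ucker vector when it is written with coprime forms.
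\item[(b)] If $\phi:U\ra U'$ is $\BC$-linear, then $G\cap\ker\phi$ and $\phi(G)$ both have degree at least $\deg G$. Indeed, the kernel and the image of $\cG\ra U'\ot\cO$ are subsheaves of trivial bundles. Their degrees are therefore nonpositive, and they add up to $\deg G$. Saturation does not lower the degree.
\end{itemize}

\begin{proof}[Proof of theorem \ref{flagthm}]
Put $r=n+k$, $R=\BC[[t]]$ and $K=\BC((t))$. By the description of border rank by approximate decompositions \cite[Chapter 20]{BCS}, there is a tensor
$$\tau_t=\sum_{i=1}^ra_i\ot b_i\ot c_i,\qquad a_i\in A_K,\quad b_i\in H_K^*,\quad c_i\in H_K,$$
whose entries lie in $R$ and which reduces to $\tau$ modulo $t$. We may assume that all $a_i$ are nonzero. Let $b:H_K\ra K^r$ and $c:K^r\ra H_K$ be the maps given by the $b_i$ and the $c_i$. Since $\tau_t(z)$ is invertible, $b$ is injective and $c$ is surjective.

\smallskip

{\it Step 1: a flag over $K$.} Let $\tilde V=\bigoplus_iA_K/Ka_i$, a space of dimension $2r$. For $a\in A$ define
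\begin{align*}
\tilde\a(a)&:K^r\ra\tilde V,& (\xi_i)&\mapsto(\xi_ia),\\
\tilde\b(a)&:\tilde V\ra K^r,& (v_i)&\mapsto(\det(a,v_i,a_i)).
\end{align*}
Then
\begin{equation}\label{factort}
c\,\tilde\b(a)\tilde\a(a')\,b=\tau_t(a\ww a').
\end{equation}
Over $K(x,y)$ the point $\eta$ is proportional to no $a_i$. Hence $\tilde\a(\eta)$ is injective, $\tilde\b(\eta)$ is surjective, and $\im\tilde\a(\eta)=\ker\tilde\b(\eta)$. Choose flags of $K$-subspaces, indexed by dimension,
$$\im b=B_n\subset\cdots\subset B_r=K^r,\qquad 0=C_0\subset\cdots\subset C_k=\ker c.$$
Define subspaces of $\tilde V\ot K(x,y)$ by
$$G_m=\tilde\a(\eta)B_m\quad(n\leq m\leq r),\qquad
G_m=\tilde\b(\eta)^{-1}C_{m-r}\quad(r\leq m\leq r+k).$$
These form a flag, with $\dim G_m=m$. Each $G_m$ is the image or the kernel of a matrix of rank at most $r$ whose entries have degree at most one in $x,y$. So each has a Pl\"ucker vector with entries in $K[x,y]$ of degree at most $r$.

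\smallskip

{\it Step 2: the limit.} Define $K$-linear maps
\begin{align*}
p&:(A\ot H)_K\ra\tilde V,& p(a'\ot h)&=\tilde\a(a')bh,\\
q&:\tilde V\ra\Hom(A,H)_K,& q(v)(a)&=c\tilde\b(a)v.
\end{align*}
By \eqref{factort}, the composite $qp$ is defined over $R$. Choose any $R$-lattice $\Gamma_0$ in $\tilde V$, and put
$$\Gamma=p((A\ot H)_R)+t^N\Gamma_0.$$
For large $N$ this lattice satisfies $q(\Gamma)\subseteq\Hom(A,H)_R$. Let $\bar V=\Gamma/t\Gamma$, and let $\bar p,\bar q$ be the reductions of $p,q$. Then
\begin{equation}\label{factorbar}
\bar q\bar p(a'\ot h)(a)=\tau(a\ww a')h.
\end{equation}

The ring $R'=R[x,y]_{(t)}$ is a discrete valuation ring with fraction field $K(x,y)$ and residue field $F$. Intersect the $G_m$ with $\Gamma\ot R'$ and reduce modulo $t$. We obtain a flag
$$\bar G_n\subset\cdots\subset\bar G_{r+k}\subset\bar V_F,\qquad\dim\bar G_m=m.$$
To get a Pl\"ucker vector of $\bar G_m$, multiply that of $G_m$ by a suitable power of $t$ and reduce. This does not raise the degree in $x,y$. By (a),
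$$\deg\bar G_m\geq-r.$$

The two ends of the flag are
\begin{equation}\label{ends}
\bar G_n=\bar p(\eta\ot H_F),\qquad\bar G_{r+k}=\{v\in\bar V_F:\bar q(v)(\eta)=0\}.
\end{equation}
To see this, observe that $G_n=p(\eta\ot H)$ and $G_{r+k}=\{v:q(v)(\eta)=0\}$, which gives one inclusion in each case. Moreover $\tau(e_x\ww\eta)=y-Y$ is invertible over $F$. By \eqref{factorbar}, the map $h\mapsto\bar p(\eta\ot h)$ is therefore injective and the map $v\mapsto\bar q(v)(\eta)$ is surjective. So in each case the two sides have the same dimension.

\smallskip

{\it Step 3: passing to the monad.} Define $p_0:A\ot H\ra V$ and $q_0:V\ra\Hom(A,H)$ by
$$p_0(a'\ot h)=\a(a')h,\qquad q_0(v)(a)=\b(a)v.$$
Since $J$ is surjective, so is $p_0$. Since $I$ is injective, so is $q_0$. By \eqref{factor} and \eqref{factorbar} we have $q_0p_0=\bar q\bar p$. Therefore, if $V'=\im\bar p$, there is a $\BC$-linear surjection $\pi:V'\ra V$ with $\pi\bar p=p_0$ and $q_0\pi=\bar q|_{V'}$. Put
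$$L_m=\pi(\bar G_m\cap V'_F)\subseteq V_F.$$
Applying (b) twice gives $\deg L_m\geq-r$. By \eqref{ends},
$$L_n=\im\a(\eta),\qquad L_{r+k}=\ker\b(\eta).$$
The $L_m$ are nested, and their dimension grows by at most one at each step. So every dimension between $n$ and $n+\rho$ occurs.

Suppose $\dim L_m=n+s$. The corresponding saturated subsheaf of $V\ot\cO$ contains $\im\a\simeq\cO(-1)^{\op n}$ and is contained in $\ker\b$. Its quotient by $\im\a$ is a subsheaf $E_s\subseteq E$ of rank $s$ and of degree at least $-r+n=-k$.
\end{proof}

\begin{remark}
The chain $L_n\subseteq\cdots\subseteq L_{r+k}$ has $2k$ steps, so $\rho\leq2k$. Thus Strassen's bound \eqref{strassen} records the length of this chain, and theorem \ref{flagthm} records the degrees of its members.
\end{remark}

\subsection{An upper bound}

\begin{proposition}\label{upperprop}
Let $E$ be a bundle of type $(n,\rho)$. Suppose that there is an exact sequence
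$$0\ra L\ra E\ra\cI_Z(e)\ra0,$$
where $L$ is a direct sum of line bundles, $Z$ is a reduced finite scheme, and $e\geq1$. Then $T_E$ is a sum of $n+e$ decomposable tensors.
\end{proposition}

\begin{proof}
Choose a linear form with no zero on $Z$ and set it equal to $1$, so that forms of every degree restrict to elements of $\BC^Z$.

Let $m\in\{-2,-1\}$. Since $H^0(E(m))=0$ and $H^1(L(m))=0$, we have $H^0(\cI_Z(e+m))=0$. Thus $S_{e+m}$ embeds in $\BC^Z$, and
$$H^1(E(m))\subseteq H^1(\cI_Z(e+m))=\BC^Z/S_{e+m}.$$
Write $H^1(E(m))=N_m/S_{e+m}$ with $N_m\subseteq\BC^Z$. The tensor $T_E$ is induced by pointwise multiplication $S_1\ot N_{-2}\ra N_{-1}$.

Inside $\BC^Z$ we have $S_{e-2}\subset S_{e-1}\subset N_{-1}$, and the successive quotients have dimensions $e$ and $n$. Choose $Z_1\subset Z$ so that the restriction $S_{e-2}\ra\BC^{Z_1}$ is an isomorphism. The evaluations at the points of $Z_1$ are then independent on $N_{-1}$. So we can enlarge $Z_1$ to a set $Z_2$ for which $N_{-1}\ra\BC^{Z_2}$ is an isomorphism. Note that $Z_2\setminus Z_1$ has $n+e$ points. Let $(g_\zeta)_{\zeta\in Z_2}$ be the basis of $N_{-1}$ dual to the evaluations.

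Every class in $N_{-2}/S_{e-2}$ has a unique representative $f$ vanishing on $Z_1$, and $f$ depends linearly on the class. For $\omega\in S_1$ the function $\omega f$ lies in $N_{-1}$ and vanishes on $Z_1$. Hence
$$\omega f=\sum_{\zeta\in Z_2\setminus Z_1}\omega(\zeta)\,f(\zeta)\,g_\zeta.$$
Reducing modulo $S_{e-1}$ gives the decomposition.
\end{proof}

\section{A converse to Strassen's theorem}\label{conversesect}

For $2\leq\rho\leq n$, let
$$\lambda=\lambda(n,\rho)=\sqrt{\frac{2n}{\rho}+\frac14}-\frac32$$
be the nonnegative solution of $\rho P(\lambda)=n$.

\begin{theorem}\label{mainthm}
Let $2\leq\rho\leq n$. Every pair of $n\times n$ matrices with $\rank[X,Y]\leq\rho$ satisfies
$$\ur(T(X,Y))\leq n+(\rho-1)(\lceil\lambda\rceil+1)\leq n+2\sqrt{n\rho}.$$
These pairs form an irreducible variety, and a general one satisfies
$$\ur(T(X,Y))>n+\lfloor\rho/2\rfloor\lambda\qquad\text{and}\qquad\ur(T(X,Y))\geq n+\tfrac15\sqrt{n\rho}.$$
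\end{theorem}

When $\rho$ and $n/\rho$ are both large, the bounds on $\ur-n$ are asymptotic to $\sqrt{2n\rho}$ and $\frac12\sqrt{2n\rho}$. The lower bounds are proved in \S\ref{sharpsect}.

\begin{proof}[Proof of irreducibility and of the upper bound]
Let $\cD$ be the variety of data of type $(n,\rho)$. It is the zero fiber of the moment map of a quiver. The quiver has two vertices, of dimensions $n$ and $1$, with a loop at the first and $\rho$ arrows joining the two. By a theorem of Crawley-Boevey \cite[Theorem 1.2]{CB}, such a fiber is irreducible as soon as it contains a simple representation.

A nondegenerate datum is simple. Indeed, $X$ and $Y$ commute on any invariant subspace contained in $\ker J$, so a nonzero such subspace would contain a common eigenvector. Dually, no proper invariant subspace contains $\im I$. By example \ref{basic}, $\cD$ is irreducible, and so is its image, the variety of pairs with $\rank[X,Y]\leq\rho$. Since secant varieties are closed, it suffices to prove the upper bound for a general datum.

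Put $j=\lceil\lambda\rceil+1$. The module $(\BC[x,y]/(x,y)^j)^{\op\rho}$ has dimension $\rho P(j-1)\geq n$, so it has a quotient module $H$ of dimension $n$. Let $X,Y$ be the multiplications by $x,y$, let $I$ be given by the $\rho$ generators, and let $J=0$. This datum satisfies $U_{j-1}=H$. The condition is open, so a general datum is nondegenerate and satisfies $U_{j-1}=H$.

Let $E$ be the bundle of such a datum. By lemma \ref{cohomology} and \eqref{vanishing},
$$H^1(E(j-1))=H^2(E(j-2))=0.$$
By Mumford's regularity theorem, $E(j)$ is globally generated. By Bertini's theorem for degeneracy loci, $\rho-1$ general sections of $E(j)$ are dependent along a reduced finite scheme $Z$. By Hilbert--Burch they give an exact sequence
$$0\ra\cO(-j)^{\op(\rho-1)}\ra E\ra\cI_Z((\rho-1)j)\ra0.$$
Proposition \ref{upperprop} and lemma \ref{cohomology} now show that $T(X,Y)$ has rank at most $n+(\rho-1)j$. Finally, since $n\geq\rho$,
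$$j<\lambda+2=\sqrt{\frac{2n}\rho+\frac14}+\frac12\leq2\sqrt{\frac n\rho}.\qedhere$$
\end{proof}

A {\it commuting extension} of $X,Y$ is a pair of larger commuting matrices having $X$ and $Y$ as their upper left blocks. These occur in the theory of cubature formulas and in tensor decomposition \cite{DST,Koiran}, where the basic lower bound on their size is the right-hand side of \eqref{strassen}.

\begin{corollary}
Let $X,Y$ be a general pair with $\rank[X,Y]\leq\rho$, where $2\leq\rho\leq n$. Every commuting extension has size at least $n+\frac15\sqrt{n\rho}$. Every commuting pair $X',Y'$ of size $n$ satisfies
$$\rank(X-X')+\rank(Y-Y')\geq\tfrac15\sqrt{n\rho}.$$
\end{corollary}

\begin{proof}
By \cite{MT}, the tensor of a commuting pair of size $N$ has border rank $N$. In the first case $T(X,Y)$ is a restriction of such a tensor. In the second, it differs from $T(X',Y')$ by a tensor of rank at most $\rank(X-X')+\rank(Y-Y')$.
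\end{proof}

\section{Commutators of rank two}\label{ranktwosect}

For bundles of rank two, the two bounds of \S\ref{subsheafsect} meet.

\begin{theorem}\label{ranktwo}
Let $X,Y$ be a nondegenerate pair whose commutator has rank two, and let $u,u'$ be a basis of the image of $[X,Y]$. Let $M_k$ be the $n\times(k+1)(k+2)$ matrix with columns
$$X^iY^ju,\quad X^iY^ju',\qquad i+j\leq k.$$
Then, for every $k\geq0$,
$$[T(X,Y)]\in\s_{n+k}\quad\Longleftrightarrow\quad\rank M_k<(k+1)(k+2).$$
\end{theorem}

\begin{proof}
Let $E$ be the bundle of the pair, and let $m$ be the least integer with $H^0(E(m))\neq0$. By lemma \ref{cohomology},
$$h^0(E(k))=(k+1)(k+2)-\rank M_k.$$
In particular $m\geq1$, and we must show that $\ur(T(X,Y))=n+m$.

Suppose that $\ur(T(X,Y))\leq n+k$. By theorem \ref{flagthm}, $E$ has a subsheaf of rank one and of degree at least $-k$. Its double dual is a line bundle of the same degree, and it also maps injectively to $E$. Hence $k\geq m$.

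For the converse, take a nonzero section of $E(m)$. By minimality of $m$ it vanishes on no curve, so it gives an extension
\begin{equation}\label{serre}
0\ra\cO(-m)\ra E\ra\cI_Z(m)\ra0
\end{equation}
with $Z$ of length $n+m^2$. If $Z$ is reduced we conclude by proposition \ref{upperprop}. In general we deform $Z$.

For any finite scheme $Z'$, Serre duality gives
$$\Ext^i(\cI_{Z'}(m),\cO(-m))\simeq H^{2-i}(\cI_{Z'}(2m-3))^*.$$
This vanishes for $i=0$, because $m\geq1$. For $Z'=Z$ it also vanishes for $i=2$, by \eqref{serre} and the vanishing of $H^0(E(m-3))$. So over an affine neighborhood of $Z$ in the Hilbert scheme of $\BP^2$, the spaces $\Ext^1$ form a vector bundle. Its total space carries a flat family of extensions, of which \eqref{serre} is a member.

The Hilbert scheme is irreducible \cite{Fogarty}, so this total space is irreducible, and $Z'$ is reduced at its general point. The members that are locally free and trivial on $\ell$ form an open subset containing $E$. By \eqref{vanishing}, the spaces $H^1(E'(-2))$ and $H^1(E'(-1))$ form vector bundles over this open subset, so $T_{E'}$ varies algebraically in local trivializations. By proposition \ref{upperprop}, the general $T_{E'}$ has rank at most $n+m$. Therefore $\ur(T_E)\leq n+m$.
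\end{proof}

\begin{example}\label{explicit}
Let $n\geq2$, and let $d$ be the largest integer with $(d+1)(d+2)\leq n$. Put $v_i=i^{(d+1)^2}$ for $1\leq i\leq n$, and
$$X=\operatorname{diag}(1,\dots,n),\qquad Y_{ii}=i^{d+1},\qquad Y_{ij}=\varepsilon\,\frac{v_i-v_j}{i-j}\quad(i\neq j).$$
For $\varepsilon\neq0$ the pair is nondegenerate. We have $[X,Y]_{ij}=\varepsilon(v_i-v_j)$, so we may take $u=(1,\dots,1)^t$ and $u'=v$.

At $\varepsilon=0$, the columns of $M_d$ are the values at $1,\dots,n$ of $(d+1)(d+2)$ distinct monomials in one variable. They are independent by Descartes' rule of signs. On the other hand $M_{d+1}$ has more than $n$ columns. So for all but finitely many $\varepsilon$,
$$\ur(T(X,Y))=n+d+1,$$
although $T(X,Y)$ satisfies Strassen's equations for $\s_{n+1}$.
\end{example}

\begin{corollary}
For $n\geq2$, the largest border rank of a tensor $T(X,Y)$ with $\rank[X,Y]\leq2$ is
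$$n+\left\lfloor\frac{\sqrt{4n+1}-1}2\right\rfloor.$$
\end{corollary}

\begin{proof}
The displayed number is $n+d+1$, and it is attained in example \ref{explicit}. It is an upper bound for nondegenerate pairs with commutator of rank two, by theorem \ref{ranktwo}. These pairs are dense, by the irreducibility proved in \S\ref{conversesect}.
\end{proof}

In particular, among tensors with an invertible slice, Strassen's equations define $\s_{n+1}$ exactly when $n\leq5$. For $n=6$ and nondegenerate pairs, the one further equation needed is $\det M_1=0$.

\section{Sharpness of the converse}\label{sharpsect}

It remains to find a bundle all of whose subsheaves of middle rank are very negative. The argument is modeled on the one for maximal subbundles of a general bundle on a curve \cite{Lange}, with the numerical invariants of Dr\'ezet and Le Potier \cite{DLP}.

For a nonzero torsion-free sheaf $G$ on $\BP^2$, put
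$$\mu(G)=\frac{\deg G}{\rank G},\qquad\Delta(G)=\frac{\mu(G)^2}2-\frac{\ch_2(G)}{\rank G}.$$
By {\it semistable} we mean torsion-free and slope semistable. A semistable sheaf satisfies Bogomolov's inequality $\Delta(G)\geq0$ \cite[Theorem 3.4.1]{HL}, and $\Hom(G,G(-3))=0$. If $G$ and $Q$ have ranks $s$ and $s'$, the Riemann--Roch formula for $\chi(G,Q)=\sum_i(-1)^i\dim\Ext^i(G,Q)$ reads
\begin{equation}\label{RR}
\chi(G,Q)=ss'\big(P(\mu(Q)-\mu(G))-\Delta(G)-\Delta(Q)\big).
\end{equation}

\begin{lemma}\label{chilemma}
Let $2\leq\rho\leq n$. There is a bundle $E$ of type $(n,\rho)$ such that $\chi(G,Q)\geq0$ for every exact sequence
\begin{equation}\label{GEQ}
0\ra G\ra E\ra Q\ra0
\end{equation}
with $G$ and $Q$ nonzero and semistable.
\end{lemma}

\begin{proof}
Bundles of type $(n,\rho)$ with a trivialization on $\ell$ have a smooth fine moduli space, whose tangent space at $E$ is $\Ext^1(E,E(-1))$ \cite{HLframed}, \cite[Chapter 2]{Nakajima}. It is nonempty by example \ref{basic}. Let $\cM$ be a component of it. Since $E|_\ell$ is trivial, the Kodaira--Spencer map
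$$T_E\cM=\Ext^1(E,E(-1))\ra\Ext^1(E,E)$$
is surjective.

The sequences \eqref{GEQ} with $G,Q$ semistable and $\chi(G,Q)<0$ are parametrized by an open subset of the relative Quot scheme over $\cM$. This subset has countably many irreducible components. As $\BC$ is uncountable, it suffices to show that none of them dominates $\cM$.

Suppose that one does. By generic smoothness it has a point \eqref{GEQ} at which every tangent vector to $\cM$ lifts. The obstruction to lifting a first order deformation of $E$ is its image in $\Ext^1(G,Q)$ \cite[Proposition 2.2.7]{HL}. So the composite
$$\Ext^1(E,E)\ra\Ext^1(E,Q)\ra\Ext^1(G,Q)$$
is zero. The second map is surjective, because $\Ext^2(Q,Q)=\Hom(Q,Q(-3))^*=0$. The cokernel of the first map embeds in $\Ext^2(E,G)=\Hom(G,E(-3))^*$. Using $\Hom(G,G(-3))=0$, we obtain
\begin{align*}
\dim\Ext^1(G,Q)&\leq\dim\Hom(G,E(-3))\\
&\leq\dim\Hom(G,Q(-3))\leq\dim\Hom(G,Q).
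\end{align*}
Thus $\chi(G,Q)\geq0$, a contradiction.
\end{proof}

\begin{proposition}\label{segre}
Let $E$ be as in lemma \ref{chilemma}, and let $\lambda=\lambda(n,\rho)$. Every subsheaf $G\subset E$ of rank $s$, with $0<s<\rho$, satisfies
$$-\deg G>\lambda\min(s,\rho-s).$$
\end{proposition}

\begin{proof}
Write $f(s)=\min(s,\rho-s)$. Choose $G$ among the subsheaves of ranks $1,\dots,\rho-1$ so as to minimize
$$\nu=\frac{-\deg G}{f(\rank G)}\geq0.$$
We must show that $\nu>\lambda$. We may take $G$ saturated. Put $Q=E/G$, and let $s$ and $s'$ be the ranks of $G$ and $Q$.

We claim that $G$ and $Q$ are semistable. The function $f(i)/i$ is nonincreasing. If $G'\subseteq G$ has rank $i>0$, then by minimality
$$-\mu(G')\geq\nu f(i)/i\geq\nu f(s)/s=-\mu(G).$$
If $Q'$ is a quotient of $Q$ of rank $i>0$, then minimality, applied to the kernel of $E\ra Q'$, gives
$$\mu(Q')\geq\nu f(i)/i\geq\nu f(s')/s'=\mu(Q).$$
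This proves the claim, and so $\chi(G,Q)\geq0$.

Put $N=\max(s,s')$ and
$$e=-\deg G=\nu(\rho-N),\qquad\delta=\mu(Q)-\mu(G)=\frac es+\frac e{s'}=\frac{\nu\rho}N.$$
Since $\ch_2(G)+\ch_2(Q)=\ch_2(E)=-n$, we have
$$s\Delta(G)+s'\Delta(Q)=n+\frac{e\delta}2.$$
By \eqref{RR} and Bogomolov's inequality,
$$NP(\delta)\geq N\big(\Delta(G)+\Delta(Q)\big)\geq n+\frac{e\delta}2.$$
Now $N\delta=\nu\rho$ and $N\delta-e=\nu N$. Hence
$$n\leq NP(\delta)-\frac{e\delta}2=\frac{\rho\nu^2}2+\frac{3\rho\nu}2+N<\rho P(\nu).$$
Since $\rho P(\lambda)=n$ and $P$ is increasing on $[0,\infty)$, we get $\nu>\lambda$.
\end{proof}

\begin{proof}[End of the proof of theorem \ref{mainthm}]
Let $E$ be as in lemma \ref{chilemma}, and let $(X,Y,I,J)$ be a nondegenerate datum with bundle $E$. As $\lambda\geq0$, proposition \ref{segre} shows that all subsheaves of $E$ of ranks $1,\dots,\rho-1$ have negative degree. So there is no nonzero map $\cO\ra E$ or $E\ra\cO$.

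It follows that $I$ is injective, by lemma \ref{cohomology} with $m=0$. It also follows that $J$ is surjective, since a nonzero linear form on $W$ vanishing on $\im J$ would induce a map $E\ra\cO$ that is nonzero along $\ell$. Hence $\rank[X,Y]=\rho$ and $\ker J=\ker[X,Y]$. A common eigenvector of $X,Y$ would lie in this kernel, so there is none, and the same holds for the transposes. Thus $X,Y$ is a nondegenerate pair and $E$ is its bundle.

Write $\ur(T(X,Y))=n+k$. Theorem \ref{flagthm} provides a subsheaf of $E$ of rank $\lfloor\rho/2\rfloor$ and of degree at least $-k$. By proposition \ref{segre},
$$k>\lfloor\rho/2\rfloor\lambda\geq\frac\rho3\left(\sqrt{\frac{2n}\rho}-\frac32\right)=\frac{\sqrt{2n\rho}}3-\frac\rho2.$$
Adding Strassen's inequality $k\geq\rho/2$, we get
$$k>\frac{\sqrt{2n\rho}}6>\frac15\sqrt{n\rho}.$$
Both lower bounds therefore hold for one pair with $\rank[X,Y]\leq\rho$. The variety of such pairs is irreducible and secant varieties are closed, so they hold for the general pair.
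\end{proof}

\begin{thebibliography}{99}

\bibitem{Barth} W. Barth, {\it Moduli of vector bundles on the projective plane}, Invent. Math. 42 (1977), 63--91.

\bibitem{BT} D. Bryant and P. Tupper, {\it Euclidean tensor geometry and diversity theory}, arXiv:2612.34058.

\bibitem{BB} W. Buczy\'nska and J. Buczy\'nski, {\it Apolarity, border rank, and multigraded Hilbert scheme}, Duke Math. J. 170 (2021), 3659--3702.

\bibitem{BCS} P. B\"urgisser, M. Clausen and M. A. Shokrollahi, {\it Algebraic complexity theory}, Springer, 1997.

\bibitem{CB} W. Crawley-Boevey, {\it Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001), 257--293.

\bibitem{DST} I. Degani, J. Schiff and D. Tannor, {\it Commuting extensions and cubature formulae}, Numer. Math. 101 (2005), 479--500.

\bibitem{DM} M. Dole\v z\'alek and M. Micha{\l}ek, {\it Nonlinear methods for tensors: determinantal equations for secant varieties beyond cactus}, arXiv:2602.12762.

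\bibitem{Donaldson} S. K. Donaldson, {\it Instantons and geometric invariant theory}, Comm. Math. Phys. 93 (1984), 453--460.

\bibitem{DLP} J.-M. Dr\'ezet and J. Le Potier, {\it Fibr\'es stables et fibr\'es exceptionnels sur $\BP_2$}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 193--243.

\bibitem{Fogarty} J. Fogarty, {\it Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968), 511--521.

\bibitem{Hulek} K. Hulek, {\it On the classification of stable rank-$r$ vector bundles over the projective plane}, in Vector bundles and differential equations, Progr. Math. 7, Birkh\"auser, 1980.

\bibitem{HLframed} D. Huybrechts and M. Lehn, {\it Framed modules and their moduli}, Internat. J. Math. 6 (1995), 297--324.

\bibitem{HL} D. Huybrechts and M. Lehn, {\it The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{Koiran} P. Koiran, {\it On the uniqueness and computation of commuting extensions}, Linear Algebra Appl. (2024).

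\bibitem{LM} J. M. Landsberg and L. Manivel, {\it Generalizations of Strassen's equations for secant varieties of Segre varieties}, Comm. Algebra 36 (2008), 405--422.

\bibitem{LMi} J. M. Landsberg and M. Micha{\l}ek, {\it On the geometry of border rank decompositions for matrix multiplication and other tensors with symmetry}, SIAM J. Appl. Algebra Geom. 1 (2017), 2--19.

\bibitem{LO} J. M. Landsberg and G. Ottaviani, {\it Equations for secant varieties of Veronese and other varieties}, Ann. Mat. Pura Appl. 192 (2013), 569--606.

\bibitem{Lange} H. Lange, {\it Zur Klassifikation von Regelmannigfaltigkeiten}, Math. Ann. 262 (1983), 447--459.

\bibitem{Lovitz} B. Lovitz, {\it Explicit tensors beyond the linear flattening barrier}, arXiv:2610.08504.

\bibitem{MT} T. S. Motzkin and O. Taussky, {\it Pairs of matrices with property $L$. II}, Trans. Amer. Math. Soc. 80 (1955), 387--401.

\bibitem{Nakajima} H. Nakajima, {\it Lectures on Hilbert schemes of points on surfaces}, Univ. Lecture Ser. 18, Amer. Math. Soc., 1999.

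\bibitem{Ottaviani} G. Ottaviani, {\it Symplectic bundles on the plane, secant varieties and L\"uroth quartics revisited}, Quad. Mat. 21 (2007), 315--352.

\bibitem{Strassen} V. Strassen, {\it Rank and optimal computation of generic tensors}, Linear Algebra Appl. 52/53 (1983), 645--685.

\end{thebibliography}

\end{document}
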